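\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\def\C{\mathcal{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\tb{\mathit{tb}}
\def\sgn{\operatorname{sgn}}
\def\lc{\mathsf{l}}
\def\rc{\mathsf{r}}
\def\no#1{{:}\,#1\,{:}}

\begin{document}

\title[Rulings with defects]{Rulings with defects and the full HOMFLY-PT polynomial of Legendrian solid torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Legendrian link $L$ in the $1$-jet space of $S^1$, Rutherford showed that one coefficient of a specialization of the HOMFLY-PT polynomial counts $2$-graded normal rulings. We extend this to every coefficient, and then remove the specialization. The whole polynomial is a signed count of normal rulings that are allowed to have defects, and each term of the count obeys the Bennequin type estimate for $\tb(L)+|r(L)|$.

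We also show that, unless the polynomial hierarchy collapses, no efficiently checkable count without cancellation can give the extreme coefficient for links with non-zero rotation number.
\end{abstract}

\maketitle

\section{Introduction}

The HOMFLY-PT polynomial of a Legendrian link restricts its two classical invariants, the Thurston-Bennequin number and the rotation number, through the estimate
\begin{equation}\label{eq:est}
\tb(L)+|r(L)|\le -\deg_aP_L .
\end{equation}
This is due to Fuchs and Tabachnikov \cite{FT} in $\R^3$ and to Chmutov and Goryunov \cite{CG} in the solid torus $J^1(S^1)$. Part of $P_L$ has a Legendrian meaning of its own. In $\R^3$, Rutherford \cite{R1} identified the coefficient of $a^{-\tb(L)}$ with the ruling polynomial $R^2_L(z)$, a count of the $2$-graded normal rulings of Chekanov and Pushkar \cite{ChP} and Fuchs \cite{F}.

In the solid torus, $P_L$ involves further variables $A_{\pm1},A_{\pm2},\dots$. The main theorem of \cite{R2} says that, for a certain specialization $\widehat P_L(a,z)$ of these variables,
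\begin{equation}\label{eq:old}
R^2_L(z)=\text{coefficient of $a^{-\tb(L)}$ in }\widehat P_L(a,z).
\end{equation}
Lavrov and Rutherford later identified $\widehat P_L$ with the HOMFLY-PT invariant of $S^1\times S^2$ \cite{LR2}. They also showed that the coefficient of $a^{-\tb(L)}$ in $P_L$ itself is non-zero exactly when $L$ has a $2$-graded generalized normal ruling \cite{LR1}. There are versions of \eqref{eq:old} for colored polynomials \cite{LeR} and, with the Kauffman polynomial, for graphs \cite{AK}. All of these results concern a single power of $a$. When $r(L)\neq0$ both sides of \eqref{eq:old} vanish, so it gives no information about even the extreme coefficient allowed by \eqref{eq:est}.

The purpose of this article is to account for the rest of the polynomial. A normal ruling pairs the strands of a front above each value of $x$. We allow the pairing to be rearranged by three kinds of \emph{defects}, called openings, closings and unwindings. A ruling with defects $\rho$ has a sign, an exponent $j(\rho)$ extending the usual one, and a number $d(\rho)$ of closings.

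\medskip
\noindent{\bf Theorem~\ref{thm:main}.}\quad{\it For every Legendrian link $L\subset J^1(S^1)$,
\[
\widehat P_L(a,z)=\sum_\rho \sgn(\rho)\,z^{j(\rho)}\,a^{-\tb(L)-r(L)-2d(\rho)},
\]
where $\rho$ runs over the rulings with defects of a front of $L$.}
\medskip

Every term satisfies $r(L)+2d(\rho)\ge|r(L)|$, and $r(L)+2d(\rho)=0$ holds exactly when $\rho$ is an ordinary $2$-graded normal ruling. So \eqref{eq:old} is the part of this formula in degree $-\tb(L)$. As far as we know, the formula is new even for links in $\R^3$, where $\widehat P_L=P_L$.

The specialization can be dropped as well. Generalized rulings with defects leave some strands of $L$ unpaired within $L$, and these strands determine a closed positive braid $B_\rho$. We write $\no{B_\rho}$ for its image under an explicit unitriangular change of basis that does not involve $a$.

\medskip
\noindent{\bf Theorem~\ref{thm:full}.}\quad{\it For every Legendrian link $L\subset J^1(S^1)$,
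\[
P_L(a,z,A_i)=\sum_\rho \sgn(\rho)\,z^{j(\rho)}\,a^{-\tb(L)-r(L)-2d(\rho)}\;\no{B_\rho},
\]
where $\rho$ runs over the generalized rulings with defects of a front of $L$.}
\medskip

One would like a formula without cancellation, at least for the coefficient of $a^{-\tb(L)-|r(L)|}$. Any one of its terms would then certify that \eqref{eq:est} is sharp, as a normal ruling does when $r(L)=0$. Theorem~\ref{thm:hard} shows that, unless the polynomial hierarchy collapses, sharpness has no certificates that can be checked in polynomial time.

State models for the whole HOMFLY-PT polynomial of a planar diagram have long been available \cite{J}, and Tabachnikov \cite{Ta} derived Bennequin type estimates from state models. The states there are not rulings. Our method is to find a basis for the skein module of a disk, indexed by pairings, on which every cusp and crossing acts by the rule for normal rulings plus explicit corrections. Taking a trace then replaces the induction on fronts used in \cite{R2}. Our pairings are a form of the bounded affine permutations of \cite{KLS}, whose connections with skein theory are studied in \cite{GL}. Legendrian skein relations for tangles are studied in \cite{H}, and a basis of the Kauffman tangle module adapted to ungraded rulings is constructed in \cite{AK}.

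\section{Legendrian links and the skein module of the annulus}

\subsection{Fronts}
We use the conventions of \cite{R2}. An oriented Legendrian link in $J^1(S^1)$ is given by a front in $S^1\times\R$ whose crossings and cusps have distinct $x$-coordinates. Links in $\R^3$ correspond to fronts that miss a vertical line. A front is a word, read from left to right, in crossings $\sigma_m$, left cusps $\lc_m$ and right cusps $\rc_m$. Each of these involves strands $m$ and $m+1$, counted from the top, and we often omit the index. At $\sigma_m$ the strand that descends from left to right is the overstrand. The opposite crossing is $\sigma_m^{-1}$.

A strand is \emph{positive} if it is oriented to the right and \emph{negative} otherwise. The crossing $\sigma_m$ is positive exactly when its strands have equal signs. At a cusp or a negative crossing the link runs either \emph{upward} or \emph{downward}. Listing signs from top to bottom, the upward ones are a left cusp creating $(+,-)$, a right cusp joining $(-,+)$, and a crossing that changes $(-,+)$ to $(+,-)$.

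Let $w(L)$ be the writhe, $c(L)$ the number of right cusps, and $U(L)$ the number of upward cusps. Then
\[
\tb(L)=w(L)-c(L),\qquad r(L)=c(L)-U(L).
\]

\subsection{The HOMFLY-PT polynomial}
Put $R=\Z[a^{\pm1},z^{\pm1}]$. The skein module of a surface is spanned over $R$ by oriented diagrams up to regular isotopy, subject to three relations: $D_+-D_-=zD_0$; a positive or negative curl is a factor $a$ or $a^{-1}$; and a trivial circle is a factor $\delta=(a-a^{-1})/z$. A front becomes a diagram when its cusps are rounded. For strands of equal sign we have $\sigma-\sigma^{-1}=z$. For strands of opposite sign,
\begin{equation}\label{eq:local}
\sigma=\sigma^{-1}-z\,\rc\,\lc,\qquad \lc\,\sigma=a^{-1}\lc,\qquad \sigma\,\rc=a^{-1}\rc .
\end{equation}

Let $A_m$ be the annular closure of $\sigma_1\cdots\sigma_{m-1}$ on $m$ positive strands, and let $A_{-m}$ be its reverse. The skein module $\C$ of the annulus is a commutative algebra under vertical stacking. By Turaev \cite{Tu} it is free over $R$, with basis the products $A_\lambda A_{-\mu}=\prod_i A_{\lambda_i}\prod_j A_{-\mu_j}$ for partitions $\lambda,\mu$. If $H_L\in\C$ is the class of a front $L$, then $P_L=a^{-w(L)}H_L$. Hence
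\begin{equation}\label{eq:norm}
a^{\tb(L)+r(L)}P_L=a^{-U(L)}H_L .
\end{equation}
The polynomials $\widehat H_L$ and $\widehat P_L$ are the images of $H_L$ and $P_L$ under the $R$-linear map
\[
\C\to R,\qquad A_\lambda A_{-\mu}\mapsto\langle A_\lambda,A_\mu\rangle:=R^2_{A_\lambda A_{-\mu}}(z).
\]
Here $R^2_L(z)$ is the sum of $z^{\#\text{switches}-c(L)}$ over the $2$-graded normal rulings of $L$, which we recall next.

\section{Rulings with defects}

\subsection{Pairings}
Parametrize a vertical line by $(0,1)$, increasing \emph{downward}, and add a point at infinity to obtain $\R/\Z$. A \emph{slice} is a finite set of signed points of the line, such as its intersection with a front. We lift slices to periodic subsets of $\R$.

\begin{definition}
A \emph{pairing} of a slice is a $\Z$-invariant collection of intervals $[p,q]$, called \emph{chords}, with $p$ a positive point and $q>p$ a negative point, such that every point is an endpoint of exactly one chord. A chord is \emph{long} if $q-p>1$. A pairing is \emph{bounded} if it has no long chord.
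\end{definition}

Two strands are \emph{paired} if a chord joins lifts of them. In this way bounded pairings correspond bijectively to sign-reversing involutions of the strands.

Every operation on pairings below is performed on all integer translates at once. The first four are familiar.
\begin{itemize}
\item A \emph{pass} at a crossing lets the endpoints of the chords follow the strands. It is forbidden at a downward crossing of two paired strands.
\item A \emph{switch} at a positive crossing leaves the pairing unchanged, the strands on the two sides being identified by their vertical order. It is allowed only if the chords at the two adjacent points are nested.
\item A \emph{birth} at a left cusp joins the new strands by a chord that is not long.
\item A \emph{death} at a right cusp requires its two strands to be paired, and erases their chord.
\end{itemize}
In a bounded pairing, the chords at adjacent points of equal sign are nested exactly when the corresponding pairs of strands do not interlace on the circle. This is the normality condition. A pass creates a long chord exactly at an upward crossing of paired strands. Thus a \emph{$2$-graded normal ruling} is a choice of bounded pairing between consecutive singularities of the front, with neighboring choices related by one of these four operations.

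\subsection{Defects}
A \emph{fan} is a sequence of chords with a common point whose positive ends increase and whose negative ends increase. Each of the following operations chooses a fan, alters its set of endpoints, and pairs the resulting points in increasing order.
\begin{itemize}
\item An \emph{opening} takes place at a downward left cusp, with new points $q<p$. Choose a fan $[p_1,q_1],\dots,[p_k,q_k]$ with $k\ge1$ and $p_k<q<p<q_1$. Replace it by
\[
[p_1,q],\ [p_2,q_1],\ \dots,\ [p_k,q_{k-1}],\ [p,q_k].
\]
\item A \emph{closing} takes place at a downward right cusp, joining points $p<q$. Choose a fan $[p_0,q_0],\dots,[p_k,q_k]$ with $k\ge0$, $p_k=p$ and $q_0=q$. Delete $p$ and $q$, and replace the fan by
\[
[p_0,q_1],\ \dots,\ [p_{k-1},q_k].
\]
\item An \emph{unwinding} applies to a pairing that is not bounded. Let $[p_0,q_0]$ be the long chord with the smallest $p_0\in(0,1)$. Choose a fan $[p_0,q_0],\dots,[p_k,q_k]$ with $k\ge0$ and $p_k<p_0+1$. Replace it by
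\[
[p_1,q_0],\ \dots,\ [p_k,q_{k-1}],\ [p_0+1,q_k].
\]
\end{itemize}
These are the \emph{defects}, and $k$ is the \emph{size} of the defect. Openings and closings are applied only to bounded pairings. So in all three cases no two chords of the fan are translates of each other.

Let $\omega(f)$ be the number of chords of $f$ that contain $0$. The three defects decrease the sum of the indicator functions of the chords involved by the indicator function of $[q,p]$, $[p,q]$ and $[p_0,p_0+1]$, respectively. It follows that:
\begin{equation}\label{eq:omega}
\parbox{0.85\textwidth}{$\omega$ increases by $1$ at a birth at a downward cusp, decreases by $1$ at an unwinding and at a death at an upward cusp, and is unchanged by all other operations.}
\end{equation}
In particular, repeated unwinding always ends at a bounded pairing.

\begin{definition}\label{def:main}
A \emph{transition} at a crossing or cusp is a sequence of operations that starts from a bounded pairing and follows the table below. Whenever an operation produces long chords, unwindings are inserted after it until the pairing is bounded again.
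\begin{center}
\begin{tabular}{l|l}
positive crossing & pass, or switch\\
upward crossing & pass\\
downward crossing & pass, or a closing followed by a birth or an opening\\
upward left cusp & birth\\
downward left cusp & birth, or opening\\
downward right cusp & death, or closing\\
upward right cusp & death, or a pass followed by a closing
\end{tabular}
\end{center}
For the second option in the third line, the crossing is treated as $\rc\,\lc$. For the second option in the last line, the cusp is treated as $\sigma\,\rc$. The chosen fans are part of the transition.

A \emph{ruling with defects} of a front consists of a bounded pairing on each interval between singularities, together with a transition at each singularity that takes the pairing on its left to the pairing on its right.
\end{definition}

For a ruling with defects $\rho$, let $k(\rho)$ be the sum of the sizes of its defects, and set
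\begin{align*}
d(\rho)&=\#\text{closings},\\
j(\rho)&=\#\text{switches}+k(\rho)-c(L),\\
\sgn(\rho)&=(-1)^{k(\rho)+\#\text{openings}+\#\text{closings at right cusps of }L}.
\end{align*}

\begin{lemma}\label{lem:count}
We have $r(L)+2d(\rho)\ge|r(L)|$. Moreover, $r(L)+2d(\rho)=0$ if and only if $\rho$ has no defects, that is, if and only if $\rho$ is a $2$-graded normal ruling.
\end{lemma}

\begin{proof}
Write $d(\rho)=d_\times+d_\uparrow+d_\downarrow$, separating the closings at crossings, at upward right cusps and at downward right cusps. Suppose that $\rho$ has $o$ openings and $n$ unwindings, and that $L$ has $\ell$ downward left cusps and $u$ upward right cusps. Then $r(L)=\ell-u$. Since $\omega$ returns to its initial value around the annulus, \eqref{eq:omega} gives $\ell+d_\times-o=n+u-d_\uparrow$. Therefore
\[
r(L)+d(\rho)=o+n+d_\downarrow .
\]
The non-negative integers $r(L)+d(\rho)$ and $d(\rho)$ have difference $r(L)$, and both vanish exactly when there are no defects.
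\end{proof}

\begin{example}\label{ex:trefoil}
The front $\lc_1\lc_3\sigma_2\lc_3\sigma_2\sigma_4\rc_1\rc_1\rc_1$, with its top strand positive, is a left-handed trefoil with $\tb=-6$ and $r=1$. We look for rulings with no closings, naming points by their strand numbers just after the third left cusp. Reading from the left, the chords that arrive at this cusp are $[1,5]$ and $[2,6]$. Reading from the right, the chords that leave it must be $[1,3]$, $[2,5]$ and $[4,6]$. These differ by an opening of size $2$. So exactly one ruling has $d=0$, and it has $\sgn=-1$ and $j=-1$.
\end{example}

\section{HOMFLY-PT skein module of the disk}

Regard the half-plane to the left of a vertical line, together with the point at infinity, as a disk with boundary $\R/\Z$. For a slice $\epsilon$, let $V(\epsilon)$ be the skein module of tangle diagrams in this disk with boundary $\epsilon$. If $\epsilon$ has $n$ points of each sign, then $V(\epsilon)$ is free of rank $n!$ \cite{MT}. (The order of the signs does not matter, since braids act invertibly.) Otherwise $V(\epsilon)=0$. Tangles in the cylinder $[0,1]\times\R/\Z$, and in particular pieces of fronts, act on the right by attaching a collar.

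Let $f$ be any pairing of $\epsilon$. For each chord $[p,q]$, draw a \emph{hook} in $(-\infty,0]\times\R$. It has a corner at $(\frac{p-q}2,\frac{p+q}2)$, which we treat as a left cusp, a straight \emph{positive leg} ending at $(0,p)$, and a straight \emph{negative leg} ending at $(0,q)$. It is oriented from $q$ to $p$. Legs of the same sign are parallel, and at each crossing we put the negative leg on top. Divide by $\Z$ and cap off the left end of the cylinder with a disk. This defines an element
\[
e_f\in V(\epsilon).
\]
Moving the endpoints without changing their order changes the diagram only by an isotopy. We write $e_{\rm pass}$, $e_{\rm birth}$, $e_{\rm death}$ for the elements obtained by applying the named operation to $f$.

\begin{lemma}\label{lem:easy}
Let $f$ be any pairing. The following hold at any position on the circle.
\begin{enumerate}
\item[(a)] For an upward crossing, $e_f\sigma=e_{\rm pass}$. For an upward left cusp, $e_f\lc=e_{\rm birth}$.
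\item[(b)] At two adjacent points of equal sign,
\[
\begin{array}{lll}
e_f\sigma=e_{\rm pass},& e_f\sigma^{-1}=e_{\rm pass}-ze_f&\text{if their chords are not nested,}\\
e_f\sigma=e_{\rm pass}+ze_f,& e_f\sigma^{-1}=e_{\rm pass}&\text{if they are nested.}
\end{array}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the two sides are isotopic diagrams.

For (b), let $p<p'$ be adjacent positive points with chords $[p,q]$ and $[p',q']$, where $q<q'$. Their positive legs run side by side, under the same negative legs, as far as the corner of $[p,q]$. Slide $\sigma$ along them by Type III moves until it reaches this corner. There it cancels the crossing between the two hooks by a Type II move, because the hook of $[p,q]$ is on top at both crossings. The result is $e_{\rm pass}$. These moves take place in a thin strip that embeds in the cylinder. For negative points the argument is the same with over and under exchanged.

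This proves the first formula. A pass exchanges the nested and non-nested cases, which gives the last formula. The other two follow from $\sigma-\sigma^{-1}=z$.
\end{proof}

In the next three lemmas, $g$ denotes the result of a defect and $k$ its size.

\begin{lemma}\label{lem:unwind}
If $f$ is not bounded, then $e_f=a^{-1}\sum(-z)^ke_g$, summed over the unwindings of $f$.
\end{lemma}

\begin{proof}
Let $[p_0,q_0]$ be the chosen long chord. Let $Y$ be the braid in the cylinder in which the point $p_0$ travels downward once around the circle, passing under all other strands. In any diagram followed by $Y$, the travelling arc can be pulled across the disk. This leaves a clockwise curl whose first passage is the overpass, and such a curl is positive. Hence $e_fY=a\,e_f$.

On the other hand, $Y$ is a product of crossings $\sigma^{-1}$, which we expand one at a time by Lemma~\ref{lem:easy}. The travelling point carries a chord, whose negative end is initially $q_0>p_0+1$. We will see that this end never decreases. So the traveller never reaches it, and by (a) each crossing with a negative point is a pass.

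At a positive point $p'\in(p_0,p_0+1)$ with chord $[p',q']$, part (b) gives a pass. If $q'$ exceeds the carried end, it also gives a term with coefficient $-z$ in which the traveller and $p'$ exchange their negative ends.

The terms are therefore indexed by the points $p_1<\dots<p_k$ at which exchanges occur, subject to $q_0<q_1<\dots<q_k$. In such a term $p_i$ receives $q_{i-1}$, and the traveller arrives at $p_0+1$ with $q_k$. These are exactly the unwindings.
\end{proof}

\begin{lemma}\label{lem:open}
If $f$ is bounded and $\lc$ is a downward left cusp, then
\[
e_f\lc=e_{\rm birth}-a^{-1}\sum_{\rm openings}(-z)^ke_g .
\]
\end{lemma}

\begin{proof}
It suffices to check this after applying the invertible upward crossing $\sigma$ to the two new strands. Call their new positions $p<q$, and let $h$ be $f$ with the chord $[p,q]$ added. By \eqref{eq:local}, the left side becomes $a^{-1}e_h$.

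The element $e_{\rm birth}\sigma$ corresponds to $f$ with the long chord $[p-1,q]$ added. Its unwinding of size $0$ is $h$. Its other unwindings use the fans with $p-1<p_1$ and $p_k<p<q<q_1$, and the first of these conditions is automatic because $f$ is bounded. So they are the openings of $f$, each followed by a pass. By Lemma~\ref{lem:unwind}, the right side also becomes $a^{-1}e_h$.
\end{proof}

\begin{lemma}\label{lem:close}
If $f$ is bounded and $\rc$ is a downward right cusp, then
\[
e_f\rc=z^{-1}\Big(a\,e_{\rm death}-a^{-1}\sum_{\rm closings}(-z)^ke_g\Big),
\]
where the first term is omitted if the strands of the cusp are not paired.
\end{lemma}

\begin{proof}
If the strands are paired, then $e_f\rc=\delta\,e_{\rm death}$. The only closing has size $0$ and agrees with the death, so the formula holds.

Suppose they are not paired. Exchanging the two points gives a bounded pairing $f'$ with $e_f=e_{f'}\sigma$. Then $e_f\rc=a^{-1}e_{f'}\rc'$, where $\rc'$ is an upward cusp joining points $q<p$. Let $[p_0,q]$ and $[p,q_*]$ be their chords in $f'$. We must show that
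\begin{equation}\label{eq:cap}
e_{f'}\rc'=\sum(-z)^{k-1}e_g .
\end{equation}
Here the sum is over $k\ge1$ and chords $[p_i,q_i]$, $0<i<k$, with
\[
p_0<p_1<\dots<p_{k-1}<q<p<q_1<\dots<q_{k-1}<q_k:=q_*,
\]
and the new chords of $g$ are $[p_{i-1},q_i]$ for $1\le i\le k$. Since $f'$ is bounded and the two strands are not paired, $[p_0,q)$ contains no translate of $p$ or $q$. We use induction on the number of crossings and cusps in the hook diagram of $f'$.

\smallskip\noindent{\bf Case 1.} The interval $[p_0,q)$ contains a negative point.

Then it contains a positive point immediately followed by a negative one. By Lemma~\ref{lem:easy}(a) we have $e_{f'}=e_{f''}t$, where $t$ is an upward crossing or upward left cusp at these two points and $f''$ is a bounded pairing with a smaller hook diagram. The tangle $t$ commutes with $\rc'$. It preserves the order of the positive points, the order of the negative points, and the position of each point relative to $p$ and $q$. A chord born at $t$ does not contain $q$. So the terms of \eqref{eq:cap} for $f''$ and $f'$ correspond, and by Lemma~\ref{lem:easy}(a) corresponding terms differ by $t$. Thus \eqref{eq:cap} for $f''$ implies \eqref{eq:cap} for $f'$.

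\smallskip\noindent{\bf Case 2.} All $m\geq 0$ points strictly between $p_0$ and $q$ are positive.

Let $h$ be $f'$ with $[p_0,q]$ erased, and number the points starting from $p_0$. By Lemma~\ref{lem:easy}(a) and a planar isotopy,
\[
e_{f'}\rc'=e_h\,\lc_1\sigma_2\cdots\sigma_{m+1}\rc_{m+2}=e_h\,\sigma_m^{-1}\cdots\sigma_1^{-1}.
\]
In the last braid, $p$ travels upward to $p_0$ across the $m$ positive points, whose chords all end beyond $p$. Expand it by Lemma~\ref{lem:easy}(b). At each point the traveller may pass. If the negative end belonging to that point is smaller than the carried end, they may instead exchange ends, with coefficient $-z$. Exchanges at $p_{k-1}>\dots>p_1$ produce exactly the corresponding term of \eqref{eq:cap}.
\end{proof}

We now combine the lemmas. Put $b_f=a^{\omega(f)}e_f$. The \emph{weight} of a transition is the product of the weights of its operations. Passes, births and deaths have weight $1$, and the others have weights
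\[
\text{switch: } z,\quad\text{unwinding: }(-z)^k,\quad\text{opening: }-(-z)^k,\quad\text{closing: }\pm a^{-2}(-z)^k .
\]
The sign for a closing is $+$ at a crossing and $-$ at a right cusp. Let $\kappa(t)$ equal $a^{-1}$ for a downward left cusp, $a/z$ for a downward right cusp, $a^2/z$ for an upward right cusp, and $1$ for a crossing or an upward left cusp.

\begin{proposition}\label{prop:matrix}
The elements $b_f$, for $f$ bounded, form a basis of $V(\epsilon)$. For every crossing or cusp $t$ of a front,
\[
b_f\,t=\kappa(t)\sum_{\tau}\operatorname{weight}(\tau)\,b_{\tau(f)},
\]
where $\tau$ runs over the transitions at $t$ that start from $f$.
\end{proposition}

\begin{proof}
By \eqref{eq:omega}, Lemma~\ref{lem:unwind} reads $b_f=\sum(-z)^kb_g$. We use this whenever a long chord appears. For positive crossings, upward crossings and upward left cusps the formula is then Lemma~\ref{lem:easy}. For downward cusps it is Lemmas~\ref{lem:open} and~\ref{lem:close}, again with \eqref{eq:omega}.

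At a downward crossing we claim that
\[
b_f\sigma=b_{\rm pass}+a^{-1}\sum_{\rm closings}(-z)^k\,b_g\lc ,
\]
with the first term omitted if the strands are paired. For paired strands this is $\lc\sigma=a^{-1}\lc$. Otherwise it follows from $\sigma=\sigma^{-1}-z\rc\lc$ and Lemmas~\ref{lem:easy}(a) and~\ref{lem:close}. Expanding $b_g\lc$ supplies the second factor $a^{-1}$ and the birth or opening.

An upward right cusp equals $a\,\sigma\rc$, with $\sigma$ upward and $\rc$ downward. Expand both factors. The terms with a closing are those in the last line of the table. A death at $\rc$ is possible only if the strands were paired in $f$ and the unwinding after $\sigma$ has size $0$. This term is the death at the original cusp.

Every diagram in the disk is isotopic to a word in cusps and crossings $\sigma^{\pm1}$, and the skein relation eliminates $\sigma^{-1}$. Applying the formula letter by letter, starting from the empty diagram, shows that the $b_f$ span $V(\epsilon)$. There are $n!$ of them, and $n!$ generators of a free module of rank $n!$ over a commutative ring form a basis.
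\end{proof}

\section{Rulings with defects and the specialized polynomial}

\begin{theorem}\label{thm:main}
For every Legendrian link $L\subset J^1(S^1)$,
\[
\widehat P_L(a,z)=\sum_\rho \sgn(\rho)\,z^{j(\rho)}\,a^{-\tb(L)-r(L)-2d(\rho)},
\]
where $\rho$ runs over the rulings with defects of a front of $L$.
\end{theorem}

\begin{example}
The unknot $\lc_1\rc_1$, with its top strand positive, has two rulings with defects. One ends in a death and the other in a closing of size $0$. They contribute $a/z$ and $-a^{-1}/z$. The ruling found in Example~\ref{ex:trefoil} contributes $-a^5/z$, which is the leading term of the polynomial $\delta\,(-a^4+2a^2+a^2z^2)$ of the left-handed trefoil.
\end{example}

Lemma~\ref{lem:count} gives the following corollary, whose first statement is \cite[Theorem 6.3]{R2}.

\begin{corollary}
The coefficient of $a^{-\tb(L)}$ in $\widehat P_L$ is $R^2_L(z)$. If $r(L)\ge0$, the coefficient of $a^{-\tb(L)-|r(L)|}$ is $\sum\sgn(\rho)z^{j(\rho)}$, summed over the rulings whose only defects are openings and unwindings. Each of these has exactly $r(L)$ defects.
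\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:trace}
Cut an annular diagram along a generic vertical line. The resulting tangle acts on some $V(\epsilon)$, and we take its trace. Moving the line replaces a product $T_1T_2$ by $T_2T_1$, so the trace does not depend on the line. Regular isotopies and skein relations are generated by changes supported in small disks, and the line can be chosen to miss any one such disk. The trace therefore defines an $R$-linear map $\operatorname{tr}:\C\to R$.

Let $L$ be a front with $\ell$ downward left cusps and $u$ upward right cusps. The product of the factors $\kappa(t)$ over its singularities is
\[
a^{c(L)-\ell+u}z^{-c(L)}=a^{U(L)}z^{-c(L)}.
\]
Computing the trace with Proposition~\ref{prop:matrix} gives
\begin{equation}\label{eq:trace}
\operatorname{tr}(H_L)=a^{U(L)}\sum_\rho\sgn(\rho)\,z^{j(\rho)}a^{-2d(\rho)} .
\end{equation}
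The front $A_\lambda A_{-\mu}$ has no cusps and only positive crossings, so its rulings have no defects. For this front \eqref{eq:trace} says that $\operatorname{tr}(A_\lambda A_{-\mu})=\langle A_\lambda,A_\mu\rangle$. Hence $\operatorname{tr}(H_L)=\widehat H_L$ for every $L$, and the theorem follows from \eqref{eq:norm} and \eqref{eq:trace}. \qed

\section{Generalized rulings and the unspecialized polynomial}

Cut a front $L$ along a generic vertical line. For $m,n\ge0$, add $n$ horizontal positive strands below $L$, and $m$ horizontal negative strands below those. We call these strands \emph{auxiliary}.

A bounded pairing is \emph{admissible} if it pairs no two auxiliary strands with each other. It is \emph{minimal} if, in addition, no two chords at auxiliary points of equal sign in $(0,1)$ are nested. For $w\in S_n\times S_m$, let $T_w$ be the corresponding positive permutation braid on the auxiliary strands, and let $fw$ be the result of passing $f$ through all crossings of $T_w$. Every admissible pairing is uniquely of the form $fw$ with $f$ minimal.

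Let $T_w^*\in\C$ be the closure of the front obtained by reflecting $T_w$ in a vertical line. This reflection reverses both the braid word and the orientations.

\begin{definition}
A \emph{generalized ruling with defects} $\rho$ of $L$ consists of $m,n\ge0$ together with pairings and transitions on the enlarged, cut front, as in Definition~\ref{def:main}. We require the pairing $f$ at the left edge to be minimal, and the pairing at the right edge to be $fw$ for some $w$. We put $B_\rho=T_w^*$, and define $d$, $j$ and $\sgn$ as before.
\end{definition}

There are finitely many of these, since $m+n$ is at most the number of strands of $L$ at the cut. Those with $m=n=0$ are the rulings with defects. Strands paired with auxiliary strands play the part of the fixed points in the generalized normal rulings of \cite{LR1}.

Define an $R$-linear map $\Phi:\C\to\C$ by
\[
\Phi(A_\lambda A_{-\mu})=\sum_{\alpha,\beta}z^{s(\alpha,\lambda)+s(\beta,\mu)}\,\langle A_{\lambda-\alpha},A_{\mu-\beta}\rangle\,A_\alpha A_{-\beta}.
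\]
The sum is over integer vectors with $0\le\alpha_i\le\lambda_i$ and $0\le\beta_j\le\mu_j$. We take $A_0=1$, and $s(\alpha,\lambda)$ is the number of $i$ with $0<\alpha_i<\lambda_i$. The right side is $A_\lambda A_{-\mu}$ plus a $\Z[z]$-combination of products with fewer strands. So $\Phi$ is invertible, and its inverse does not involve $a$. We write
\[
\no{X}=\Phi^{-1}(X).
\]
For instance, $\no{A_\lambda}=A_\lambda$ and $\no{A_1A_{-1}}=A_1A_{-1}-1$.

\begin{remark}
In terms of symmetric functions \cite[Section 5]{R2}, the map $\Phi$ applies the coproduct to $A_\lambda$ and to $A_{-\mu}$, and takes the inner product of one factor of each. This is Koike's change of basis \cite{K}, which is also used in \cite{LR2}. We will not need this description.
\end{remark}

\begin{theorem}\label{thm:full}
For every Legendrian link $L\subset J^1(S^1)$,
\[
P_L(a,z,A_i)=\sum_\rho \sgn(\rho)\,z^{j(\rho)}\,a^{-\tb(L)-r(L)-2d(\rho)}\;\no{B_\rho},
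\]
where $\rho$ runs over the generalized rulings with defects of a front of $L$.
\end{theorem}

Since $\omega(fw)=\omega(f)$, the proof of Lemma~\ref{lem:count} applies to generalized rulings. So the estimate \eqref{eq:est} holds for each term separately.

\begin{example}
Let $L$ be the closure of $\sigma_1^2$ on strands with signs $(+,-)$, so that $\tb=-2$ and $r=0$. There are two generalized rulings with defects. One has $m=n=1$ and passes both crossings. The other has $m=n=0$, with a closing and a birth at the first crossing, and a pass and an unwinding at the second. The theorem gives $P_L=a^2(A_1A_{-1}-1)+1$, in agreement with \eqref{eq:local}.
\end{example}

\subsection{Proof of Theorem~\ref{thm:full}}
Fix $m$ and $n$. For a slice $\epsilon$, let $\epsilon'$ be $\epsilon$ with the auxiliary points added, and let $J\subset(0,1)$ be the interval spanned by those points. The braids $T_w$ form an $R$-basis of a tensor product $\mathcal H$ of two Hecke algebras. This algebra acts on $V(\epsilon')$ and commutes with tangles on the other strands.

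A bounded pairing fails to be admissible exactly when it has a chord contained in $J$. This property is preserved by passes, switches, births and deaths. A chord in $J$ cannot belong to the fan of an opening or a closing. If it occurs as $[p_i,q_i]$ in the fan of an unwinding, then $i\ge1$, and the new pairing contains the smaller chord $[p_i,q_{i-1}]$. So the span of the $b_f$ with $f$ not admissible is preserved by $\mathcal H$ and by all tangles on the other strands. Let $W(\epsilon)$ be the quotient of $V(\epsilon')$ by this span.

If $f$ is minimal, then $b_fT_w=b_{fw}$ by Lemma~\ref{lem:easy}(b), because two strands of $T_w$ cross at most once. Thus $W(\epsilon)$ is a free right $\mathcal H$-module on the $b_f$ with $f$ minimal. For a tangle $T$ from $\epsilon$ to itself, write $b_fT=\sum_gb_g\,h_{fg}$ in this basis, and put
\[
\Psi_{m,n}(T)=\sum_fh_{ff}^*\in\C .
\]
Here $h\mapsto h^*$ is extended linearly. It satisfies $(hh')^*=(h'h)^*$, so $\Psi_{m,n}(T_1T_2)=\Psi_{m,n}(T_2T_1)$. As in Section~\ref{sec:trace}, the sum $\Psi=\sum_{m,n}\Psi_{m,n}$ is therefore a well-defined $R$-linear map $\C\to\C$. Proposition~\ref{prop:matrix} gives
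\[
\Psi(H_L)=a^{U(L)}\sum_\rho\sgn(\rho)\,z^{j(\rho)}a^{-2d(\rho)}B_\rho .
\]
By \eqref{eq:norm}, it remains to show that $\Psi=\Phi$.

Consider a generalized ruling of $L=A_\lambda A_{-\mu}$. It involves only passes and switches. Call a strand of $L$ \emph{free} if it is paired with an auxiliary strand. The free strands occupy the same positions at the two edges. Each $\sigma_i$ occurs at most once in $L$, and no other crossing can change the number of free strands among the top $i$. Hence every crossing between a free and a non-free strand is a switch.

For positive strands, the two chords at such a crossing are nested exactly when the free strand is the upper one. For negative strands, they are nested exactly when it is the lower one. So the free strands are the top $\alpha_i$ strands of each $A_{\lambda_i}$ and the bottom $\beta_j$ strands of each $A_{-\mu_j}$, for some $\alpha$ and $\beta$. These switches contribute $z^{s(\alpha,\lambda)+s(\beta,\mu)}$.

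Resolve these switches into parallel arcs. The remaining choices on the free and non-free parts are independent, since each involves only the two chords at a crossing. The non-free part is the front $A_{\lambda-\alpha}A_{-(\mu-\beta)}$, with an arbitrary $2$-graded normal ruling. By Theorem~\ref{thm:main} it contributes $\langle A_{\lambda-\alpha},A_{\mu-\beta}\rangle$, whatever the order of its factors.

The free part is $A_\alpha A_{-\beta}$ with every strand free. It has a single minimal pairing $f$, which matches the strands of each sign with auxiliary strands in order. For each of its crossings $\sigma_i$, Lemma~\ref{lem:easy}(b) gives $b_f\sigma_i=b_f\sigma_i'$, where $\sigma_i'$ is the crossing of the two matching auxiliary strands. Hence
\[
b_f\,\sigma_{i_1}\cdots\sigma_{i_k}=b_f\,\sigma'_{i_k}\cdots\sigma'_{i_1}.
\]
The reflection restores the word and the orientations, so the free part contributes $A_\alpha A_{-\beta}$. Summing over $\alpha$ and $\beta$ gives $\Psi(A_\lambda A_{-\mu})=\Phi(A_\lambda A_{-\mu})$. \qed

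\section{Cancellation and the Bennequin estimate}

For a finite simple graph $G$, let $\iota(G)=\sum_I(-1)^{|I|}$, summed over the independent sets of vertices of $G$.

\begin{theorem}\label{thm:hard}
From a graph $G$ with $n$ vertices and $m$ edges, one can construct in polynomial time a front $L$ of a link in $\R^3$ for which the coefficient of $a^{-\tb(L)-|r(L)|}$ in $P_L$ is $z^{m-n}\iota(G)$.

Consequently, if the set of fronts for which \eqref{eq:est} is an equality belongs to $\mathsf{NP}$, or to any level of the polynomial hierarchy, then the hierarchy collapses.
\end{theorem}

A formula without cancellation for this coefficient, with terms indexed by objects of polynomial size that can be recognized in polynomial time, would place this set in $\mathsf{NP}$.

The proof stores bits in blocks of four strands, in the spirit of topological quantum computation \cite{FLW}. Parallel copies of a zigzag keep the blocks apart; their effect on rulings is known from \cite{NR}. Ruling out positive formulas by a collapse of the hierarchy follows \cite{IPP}.

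\subsection{Blocks}
For a front tangle $T$, write $[T]=a^{-U(T)}T$. If $L$ is a closed front in the plane, then by \eqref{eq:norm} and Theorem~\ref{thm:main},
\begin{equation}\label{eq:integral}
[L]=a^{\tb(L)+r(L)}P_L\in\Z[z^{\pm1},a^{-2}].
\end{equation}
We extend scalars to the field $\mathbb Q(z)((a^{-1}))$, and write $\equiv$ for congruence modulo $a^{-2}$ in $\Z[z^{\pm1}][[a^{-2}]]$.

The crossing $\sigma_i^{-1}$ is planar isotopic to each of the fronts $\lc_{i+2}\sigma_{i+1}\rc_i$ and $\lc_i\sigma_{i+1}\rc_{i+2}$. The first has only downward cusps if strand $i$ on the left is positive. The second has only downward cusps if strand $i+1$ on the left is negative. Every $\sigma_i^{-1}$ in the fronts below satisfies one of these conditions and stands for the corresponding front. It therefore contributes nothing to $U$.

On a pair of adjacent, oppositely oriented strands, let $\pi_0=\delta^{-1}\rc\lc$ and $\pi_1=1-\pi_0$, with $\lc$ restoring the original signs. These are orthogonal idempotents, and they slide along a doubled strand. Their planar closures have values $D_0=1$ and $D_1=\delta^2-1$. By \eqref{eq:local}, the double of a positive curl is
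\begin{equation}\label{eq:curl}
a^2\sigma^2=\pi_0+a^2\pi_1 .
\end{equation}

A \emph{block} is four adjacent strands with signs $\epsilon=(+,+,-,-)$. The space $V(\epsilon)$ has the basis
\[
v_0=\lc_1\lc_2,\qquad v_1=v_0\sigma_1^{-1}\pi_1=v_0\sigma_1^{-1}-a^{-1}\delta^{-1}v_0,
\]
where the idempotents act on the middle pair. Thus $v_x\pi_x=v_x$. Since $a^{-1}\delta^{-1}\equiv0$, the matrix of $\sigma_1$ in this basis is congruent to
\[
S=\begin{pmatrix}z&1\\1&0\end{pmatrix}.
\]
Creating a block by $\lc_1\lc_2$ and removing it by $\rc_2\rc_1$ uses two upward and two downward cusps, and
\begin{equation}\label{eq:end}
a^{-2}v_0\rc_2\rc_1\equiv z^{-2},\qquad v_1\rc_2\rc_1=0 .
\end{equation}
We write $v\otimes v'$ for $v$ stacked above $v'$. Crossing one whole block over the next takes $v\otimes v'$ to $v'\otimes v$ and uses no cusps. So any two blocks can be made adjacent.

\begin{lemma}\label{lem:gate}
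There are a front tangle $\Theta$ on two adjacent blocks, having at least as many downward as upward cusps, and a linear combination of tangles $\Theta'$, with these properties.
\begin{enumerate}
\item[(a)] $[\Theta]-\Theta'$ is a combination of elements $[T]$, for front tangles $T$, with coefficients in $a^{-2}\Z[z,a^{-2}]$.
\item[(b)] $(v_x\otimes v_y)\Theta'=0$ if $x\ne y$, and $(v_x\otimes v_x)\Theta'=\gamma_x\,v_x\otimes v_x$ with $\gamma_x\equiv z^{2x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ consist of four close vertical translates of a zigzag, oriented as a block. It has four right cusps, four upward cusps and four downward cusps. Passing from the blackboard framing to the contact framing multiplies by $a^{-1}$ for each right cusp, so $[Z]=a^{-4}Z$ is $Z$ with its contact framing. A zigzag has contact framing $-1$. Hence $[Z]$ is the negative full twist of a band carrying the four strands.

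Full twists of bands slide through any tangle. Let $I_2$ and $I_0$ be the spans of the tangles on a block that factor through a slice with two points and through the empty slice, respectively. A crossing of oppositely oriented strands can be changed at the cost of a term that factors through two fewer points. So the negative twist on two opposite strands is $a^{-2}$ modulo tangles that factor through the empty slice. In the same way,
\[
([Z]-a^{-2})I_2\subset I_0,\qquad a^4[Z]-\sigma_1^{-2}\sigma_3^{-2}\in I_2 .
\]
The element $\sigma_1^{-2}\sigma_3^{-2}$ lies in an algebra that is free of rank $4$ over $\Z[z]$. It is therefore a root of a monic quartic $\chi$ with coefficients in $\Z[z]$. Put
\[
\phi(t)=(t-a^{-2})\,a^{-16}\chi(a^4t),\qquad \Pi=\phi([Z]).
\]
Then $\Pi\in I_0$, and the coefficients of $\phi(t)-t^5$ lie in $a^{-2}\Z[z,a^{-2}]$. For any tangle $C$ that caps off a block we have $[Z]C=C$, and so $\Pi C=\phi(1)C$.

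On two blocks, let
\[
g=\sigma_3^{-1}\sigma_2^{-1}\sigma_5^{-1}\sigma_6^{-1},\qquad X=\sigma_4\sigma_3\sigma_5\sigma_4 .
\]
The braid $g$ moves the middle pair of the first block to its bottom, and the middle pair of the second block to its top. Then $X$ crosses these two pairs. With $Z$ and $\Pi$ acting on the first block, define
\[
\Theta=gXg^{-1}Z^5,\qquad\Theta'=gXg^{-1}\Pi .
\]
The statement about cusps and property (a) are immediate.

Since $\Pi\in I_0$, the element $(v_x\otimes v_y)\Theta'$ lies in $V(\epsilon)\otimes V(\epsilon)$. We find its coordinates by capping off the two blocks separately, which turns $\Pi$ into the scalar $\phi(1)$. In either block, $g$ takes $v_x$ to a non-zero multiple of $\lc_1\lc_2\pi_x$, a doubled left cusp with signs $(+,-,+,-)$ that carries $\pi_x$. Indeed, the idempotents slide through $g$ and each has rank one. The basis dual to the elements $\lc_1\lc_2\pi_x$ consists of the caps $D_x^{-1}\pi_x\rc_2\rc_1$.

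Placing $X$ between two doubled left cusps and two doubled right cusps gives the double of a circle with one positive curl, carrying four idempotents. This vanishes unless the four indices agree. If they all equal $x$, its value is $a^{2x}D_x$ by \eqref{eq:curl}. The scalars contributed by $g$ and $g^{-1}$ then cancel. So (b) holds with $\gamma_x=\phi(1)\,a^{2x}/D_x\equiv z^{2x}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}
Create one block for each vertex and each edge of $G$, and apply $\sigma_1$ within every block. Then, for each edge in turn:
\begin{enumerate}
\item apply $\Theta$ to the block of the edge and the block of its first endpoint;
\item apply $\sigma_1$ to the block of the edge;
\item apply $\Theta$ to the block of the edge and the block of its second endpoint;
\item apply $\sigma_1$ to the block of the edge.
\end{enumerate}
Finally, apply $\sigma_1^{-2}$ within each vertex block and remove all the blocks. The resulting front $L$ has $r(L)\ge0$, so the required coefficient is $[L]$ modulo $a^{-2}$.

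By Lemma~\ref{lem:gate}(a) and \eqref{eq:integral}, we may replace every $[\Theta]$ by $\Theta'$. By Lemma~\ref{lem:gate}(b) and \eqref{eq:end}, the result is congruent to $z^{-2(n+m)}$ times a sum over labelings of the vertices by $0$ and $1$. A vertex labeled $x$ contributes the factor
\[
S_{0x}(S^{-2})_{x0}=(-1)^xz .
\]
An edge with endpoints labeled $x$ and $y$ contributes the factor
\[
S_{0x}\,z^{2x}\,S_{xy}\,z^{2y}\,S_{y0}=\begin{cases}0&\text{if }x=y=1,\\ z^3&\text{otherwise.}\end{cases}
\]
Hence $[L]\equiv z^{m-n}\iota(G)$. This proves the first statement, and shows that \eqref{eq:est} is an equality for $L$ exactly when $\iota(G)\ne0$.

The number $\iota$ is multiplicative under disjoint union. For the join of two graphs it satisfies $\iota(G*G')=\iota(G)+\iota(G')-1$, and for complete graphs $\iota(K_i)=1-i$. In particular, $B=K_2\sqcup K_3$ has $\iota(B)=2$. So by adding at most five vertices we can negate $\iota$, double it, or subtract $1$ from it. Given an integer $M$ in binary, we can therefore construct a graph $G_M$ with $\iota(G_M)=M$ in polynomial time.

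Form $G[B]$ by replacing each vertex of $G$ with a copy of $B$, and joining two copies completely when the vertices are adjacent. Then $\iota(G[B])=\sum_I(\iota(B)-1)^{|I|}$ is the number of independent sets of $G$. This number equals $M$ if and only if
\[
\iota\big(G[B]*G_{1-M}\big)=0 .
\]
Thus a nondeterministic polynomial time machine, with an oracle for equality in \eqref{eq:est}, can guess and verify the number of independent sets of any graph. Computing this number is $\#\mathsf P$-complete \cite{PB}, and the polynomial hierarchy is contained in $\mathsf P^{\#\mathsf P}$ by Toda's theorem \cite{To}. So if the oracle lies in the level $\Sigma^p_k$, the whole hierarchy lies in $\Sigma^p_{k+1}$. \qed

\end{document}
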